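\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the lack of contact in a lubricated system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loaded rigid slider moves vertically above a sliding plane, on a film
whose pressure solves the Reynolds variational inequality. Ciuperca and
Tello proved that, if the profile is flat enough at its lowest line or
point, the motion is global, bounded and uniformly separated from the
plane. We give a short proof of this theorem, critical exponents
included. One test function bounds the lift from above and another
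bounds it from below, with no auxiliary boundary value problem or
maximum principle. These two estimates confine the trajectory to an
explicit compact set. The first one also shows that the exponents are
optimal.
\end{abstract}

\maketitle

{\small \underline{Key words}: lubrication, Reynolds variational
inequality, test functions, invariant region.

\underline{A.M.S. subject classification}. 35J86, 34C11, 76D08.}

\section{Introduction}

In a slider bearing, a moving wall drags a lubricant into a narrowing
gap, and the resulting pressure carries the load. The question is whether
this pressure keeps the two solids apart for every load and every initial
state.

We use the model of \cite{CT}. The film lies over a bounded regular
domain $\Omega\subset\R^2$ containing $0$, and the lower wall is a plane
sliding with unit speed along the $x_1$ axis. The thickness of the film
is $h_0(x)+\eta(t)$, where $\eta(t)>0$ is the height of the slider and
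the profile $h_0$ satisfies
\begin{equation}\label{h0}
h_0\in C^1(\bar\Omega),\qquad h_0\geq 0,\qquad h_0(0)=0 .
\end{equation}
Let $K=\{\varphi\in H^1_0(\Omega):\varphi\geq0\}$. Given a height
$\beta>0$ and a vertical velocity $\gamma\in\R$, put $h=h_0+\beta$. The
pressure is the function $q\in K$ such that
\begin{equation}\label{VI}
\int_\Omega h^3\nabla q\cdot\nabla(\varphi-q)\geq
\int_\Omega(-\partial_1h_0-\gamma)(\varphi-q)
\qquad\forall\varphi\in K .
\end{equation}
It exists and is unique by Stampacchia's theorem, since the bilinear form
is continuous and coercive on $H^1_0(\Omega)$ and $K$ is closed and
convex \cite[Chapter II]{KS}. Under a constant load $F>0$, the lift and
the total force are
$$
P(\beta,\gamma)=\int_\Omega q\geq0,\qquad
G(\beta,\gamma)=P(\beta,\gamma)-F,
$$
and Newton's law reads
\begin{equation}\label{ODE}
\eta''=G(\eta,\eta'),\qquad \eta(0)=\eta_0>0,\qquad
\eta'(0)=\eta_1\in\R .
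\end{equation}

Our purpose is to simplify the proof of the main result of \cite{CT}: for
suitable profiles, the solution of \eqref{ODE} is global, bounded, and
stays above a positive barrier. The original proof compares $q$ with the
solutions of two Dirichlet problems on a rectangle or a sector. One of
these is estimated through a variational quotient, separately for each
geometry, and the other by a second use of the maximum principle. The
trajectory is then followed through its intervals of monotonicity, with
two energies and a separate treatment of the critical exponent.

Two observations replace these steps. First, $q$ is a nonnegative
supersolution. Hence, for $0\leq\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{key}
\int_\Omega(-\partial_1h_0-\gamma)\,\psi
\;\leq\;-\int_\Omega q\,\nabla\cdot(h^3\nabla\psi)
\;\leq\;\|\nabla\cdot(h^3\nabla\psi)\|_\infty\,P(\beta,\gamma).
\end{equation}
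The first inequality is \eqref{VI} with $\varphi=q+\psi$, integrated by
parts, and the second uses $q\geq 0$. Thus a single bump function bounds
the lift from below. Second, $G$ admits one-sided bounds that are linear
in $\gamma$ and valid for both signs of $\gamma$. They can be integrated
along the motion without knowing whether the slider rises or falls.

Several ingredients come from earlier work. From \cite{CT} we take the
idea of using a rescaled bump at distance $\beta^{1/\alpha}$ upstream of
the contact, the slope estimate there, the ``spring plus damper'' form of
the lower bound, and the standard proof of local well-posedness.
Integrating a singular damping term to exclude contact is done in
\cite{CT} and, for Navier--Stokes flows, in \cite{Hil,GVH}. Moving all
derivatives onto a rescaled test function, in place of a comparison
argument, is the test function method of Mitidieri and Pohozaev
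\cite{MP}; see also \cite{PT}. Invariant regions are a classical tool for
planar systems. The proofs below rely on no result from these papers.

Section \ref{s2} states the results, Section \ref{s3} contains the
estimates on $G$, and Section \ref{s4} applies them to \eqref{ODE}.

\section{Main results}\label{s2}

Under \eqref{h0} the function $G$ is locally Lipschitz (Lemma \ref{lip}).
So \eqref{ODE} has a unique maximal solution $\eta\in C^2([0,T[)$, and if
$T<\infty$ then $(\eta,\eta')$ leaves every compact subset of
$]0,\infty[\times\R$.

We say that the contact has exponent $\alpha\geq1$ if, on a neighborhood
$W\subset\Omega$ of $0$,
\begin{equation}\label{shape}
h_0=\rho^\alpha h_1,\qquad h_1\in C^1(\bar W),\qquad
h_1>0\ \text{ on }\bar W,
\end{equation}
where $\rho$ and the codimension $n$ of the contact are as follows.

\smallskip
\noindent{\bf Case I. Line contact:} $\rho(x)=|x_1|$ and $n=1$.

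\noindent{\bf Case II. Point contact:} $\rho(x)=|x|$ and $n=2$.
\smallskip

The main result is \cite[Theorem 2.3]{CT}.

\begin{theorem}\label{main}
Assume \eqref{h0} and \eqref{shape} with $\alpha\geq1+\frac n2$, that is,
$\alpha\geq\frac32$ in Case I and $\alpha\geq2$ in Case II. For all
$F>0$, $\eta_0>0$ and $\eta_1\in\R$ we have $T=+\infty$, and there are
positive constants $m_0,M_0,M_1$ such that
$$
m_0\leq\eta(t)\leq M_0,\qquad|\eta'(t)|\leq M_1\qquad\forall t\geq0 .
$$
\end{theorem}

\begin{remark}
In \cite{CT} the factor $h_1$ is assumed ``regular enough''; class $C^1$
suffices here. We do not need the further assumption of \cite{CT} that
$h_0>0$ at every point of $\Omega$ where $\rho>0$.
\end{remark}

The following complements are not used in the proof of Theorem
\ref{main}. Parts a) and b) recover Theorems 2.2 and 2.4 of \cite{CT}.
Part c) shows that the exponents in Theorem \ref{main} cannot be lowered.
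The same threshold $\frac32$ governs collisions in the planar
Navier--Stokes problem of \cite{GVH}.

\begin{theorem}\label{compl}
Assume \eqref{h0}.
\begin{itemize}
\item[a)] If \eqref{shape} holds with $\alpha>\frac{n+1}2$, then
$G(\bar\eta,0)=0$ for some $\bar\eta>0$.
\item[b)] If $h_0\equiv0$, there is no steady state, $T=+\infty$, $\eta$
and $\eta'$ are bounded, and $\sqrt t\,\eta(t)$ has a finite positive
limit as $t\to\infty$.
\item[c)] If $h_0=\rho^\alpha$ on $\Omega$ with $1<\alpha<1+\frac n2$,
and $\eta_1$ is sufficiently negative, then $T<\infty$ and $\eta(t)\to0$
as $t\to T$.
\end{itemize}
\end{theorem}

\section{Preliminary estimates on the function $G$}\label{s3}

\subsection{Results for a general profile.}
Here only \eqref{h0} is assumed. We write $z^+=\max\{z,0\}$ and
$$
V_1=\max_{\bar\Omega}|\partial_1h_0|,\qquad c_1=\int_\Omega x_1^2,\qquad
I(\beta)=\int_\Omega\frac{x_1^2}{(h_0+\beta)^3}\leq\frac{c_1}{\beta^3}.
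$$

\begin{lemma}\label{upper}
For all $\beta>0$ and $\gamma\in\R$ we have
$P(\beta,\gamma)\leq(V_1-\gamma)^+I(\beta)$.
\end{lemma}

\begin{proof}
The choice $\varphi=0$ in \eqref{VI} gives
\begin{equation}\label{energy}
\int_\Omega h^3|\nabla q|^2\leq(V_1-\gamma)^+P .
\end{equation}
Since $P=-\int_\Omega x_1\partial_1q$, the Cauchy--Schwarz inequality
yields
$$
P^2\leq I(\beta)\int_\Omega h^3|\nabla q|^2
\leq I(\beta)(V_1-\gamma)^+P .
$$
If $P>0$ we divide by $P$; otherwise there is nothing to prove.
\end{proof}

\begin{lemma}\label{lip}
$G$ is locally Lipschitz on $]0,\infty[\times\R$.
\end{lemma}

\begin{proof}
Let $q,\tilde q$ correspond to two points $(\beta,\gamma)$,
$(\tilde\beta,\tilde\gamma)$ of a fixed compact set, and put
$\tilde h=h_0+\tilde\beta$, $z=q-\tilde q$. Testing each inequality with
the other solution and adding, we get
$$
\int_\Omega h^3|\nabla z|^2\leq
\int_\Omega(\tilde h^3-h^3)\nabla\tilde q\cdot\nabla z
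+(\tilde\gamma-\gamma)\int_\Omega z .
$$
On the compact set, $\|\nabla\tilde q\|_2$ is bounded by \eqref{energy}
and Lemma \ref{upper}. Poincar\'e's inequality then gives
$\|z\|_{H^1}\leq C(|\beta-\tilde\beta|+|\gamma-\tilde\gamma|)$, hence a
bound of the same form for $|\int_\Omega z|$.
\end{proof}

\subsection{Line and point contacts.}

\begin{lemma}\label{lower}
Assume \eqref{h0} and \eqref{shape}. There are $a,b>0$ and
$r_0\in\,]0,1]$ such that
$$
P(r^\alpha,\gamma)\geq b\,r^{n+2-3\alpha}\,(a\,r^{\alpha-1}-\gamma)
\qquad\forall r\in\,]0,r_0],\quad\forall\gamma\in\R .
$$
\end{lemma}

\begin{proof}
Fix $\delta\in\,]0,1]$ with $[-2\delta,2\delta]^2\subset W$. For
$0<r\leq\delta$ let $h=h_0+r^\alpha$ and
$$
R=\,]-2r,-r[\,\times\,]-s,s[\,,\qquad
s=\delta\ \text{ in Case I},\quad s=r\ \text{ in Case II}.
$$
Below, $C$ denotes positive constants independent of $r$ and $\gamma$.

In both cases we have on $R$
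$$
r\leq\rho\leq3r,\qquad|\nabla\rho|=1,\qquad
-\partial_1\rho=|x_1|/\rho\geq1/3,
$$
and $\nabla h_0=\rho^{\alpha-1}(\alpha h_1\nabla\rho+\rho\nabla h_1)$.
Since $\min h_1>0$ and $|\rho\nabla h_1|\leq Cr$, there are $a>0$ and
$r_0\in\,]0,\delta]$ such that, for $r\leq r_0$,
$$
h\leq Cr^\alpha,\qquad|\nabla h|\leq Cr^{\alpha-1},\qquad
-\partial_1h_0\geq a\,r^{\alpha-1}\qquad\text{on }R .
$$

Fix $0\leq\chi\in C_c^\infty(]-2,-1[\,\times\,]-1,1[)$ with $\int\chi=1$,
and set $\psi(x)=\chi(x_1/r,x_2/s)$. Then $\psi$ is supported in $R$ and
$\int\psi=rs=\delta^{2-n}r^n$. As $s\geq r$, we have
$|\nabla\psi|\leq C/r$ and $|\Delta\psi|\leq C/r^2$, so that
$$
|\nabla\cdot(h^3\nabla\psi)|
=|h^3\Delta\psi+3h^2\nabla h\cdot\nabla\psi|\leq Cr^{3\alpha-2}.
$$
Inequality \eqref{key} now gives
$$
(a\,r^{\alpha-1}-\gamma)\,\delta^{2-n}r^n
\leq Cr^{3\alpha-2}P(r^\alpha,\gamma),
$$
which is the assertion.
\end{proof}

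\begin{corollary}\label{damp}
Under the assumptions of Theorem \ref{main}, there is $\beta_0>0$ such
that
$$
G(\beta,\gamma)\geq-\,b\,\gamma/\beta
\qquad\forall\beta\in\,]0,\beta_0],\quad\forall\gamma\in\R .
$$
\end{corollary}

\begin{proof}
Let $\beta=r^\alpha$ with $0<r\leq\min\{r_0,ab/F\}$. Since $P\geq0$ and
$r^{2\alpha-n-2}\leq1$, Lemma \ref{lower} gives
\[
P\geq r^{2\alpha-n-2}P\geq\frac{ab}r-\frac{b\gamma}\beta
\geq F-\frac{b\gamma}\beta .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{s4}

\subsection{Bounds on $\eta$ for a general profile.}
We use the following fact about a function $u\in C^1([0,T[)$ and a
constant $c$:
\begin{equation}\label{trap}
\text{if $u(0)\leq c$, and $u'\leq0$ wherever $u>c$, then $u\leq c$ on
$[0,T[$.}
\end{equation}
Indeed, if $u(t)>c$, then $u$ is nonincreasing between $t$ and the last
earlier time at which $u=c$, which is absurd.

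Define
$$
V=1+V_1+|\eta_1|,\qquad k=F/V,\qquad
B=\max\{\eta_0,(c_1/k)^{1/3}\}.
$$

\begin{proposition}\label{box}
Under \eqref{h0}, we have on $[0,T[$
$$
{\rm(i)}\ \ \eta'\leq V,\qquad
{\rm(ii)}\ \ k\eta+\eta'\leq kB+V,\qquad
{\rm(iii)}\ \ k\eta-\eta'\leq kB+3V .
$$
In particular $\eta\leq M_0:=B+2V/k$ and $|\eta'|\leq M_1:=kB+3V$.
\end{proposition}

\begin{proof}
The three inequalities hold at $t=0$. We apply \eqref{trap} to each in
turn.

(i) Where $\eta'>V$, Lemma \ref{upper} gives $P=0$, so $\eta''=-F<0$.

(ii) Where $k\eta+\eta'>kB+V$, we have $\eta>B$ by (i), so
$I(\eta)\leq k$. Lemma \ref{upper} and (i) then give
$\eta''\leq k(V-\eta')-F=-k\eta'$.

(iii) Where $k\eta-\eta'>kB+3V$, we have $\eta'<-V$ by (ii). As
$\eta''\geq-F$, it follows that $k\eta'-\eta''\leq-kV+F=0$.

Adding (ii) and (iii) bounds $\eta$, while (i), (iii) and $\eta>0$ bound
$|\eta'|$.
\end{proof}

\subsection{Proofs of the theorems.}

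\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\min\{\eta_0,\beta_0\}$ and
$$
u=b\log(m/\eta)-\eta' .
$$
Then $u(0)\leq-\eta_1\leq M_1$. Where $u>M_1$, the bound
$|\eta'|\leq M_1$ forces $\eta<m$, so Corollary \ref{damp} gives
$u'=-b\eta'/\eta-\eta''\leq0$. By \eqref{trap}, $u\leq M_1$ on $[0,T[$.
Therefore $b\log(m/\eta)\leq2M_1$, that is,
$$
\eta\geq m_0:=m\,e^{-2M_1/b}.
$$
By Proposition \ref{box}, $(\eta,\eta')$ thus stays in the compact set
$[m_0,M_0]\times[-M_1,M_1]$, and so $T=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compl}]
Parts a) and b) follow the lines of \cite{CT}.

a) By Lemma \ref{lower}, $P(r^\alpha,0)\geq ab\,r^{n+1-2\alpha}\to\infty$
as $r\to0$. By Lemma \ref{upper}, $P(\beta,0)\to0$ as $\beta\to\infty$.
Hence the continuous function $P(\cdot,0)$ takes the value $F$.

b) Let $w\in H^1_0(\Omega)$ solve $-\Delta w=1$; then $w\geq0$ and
$A:=\int_\Omega w>0$. The solution of \eqref{VI} is
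$q=(-\gamma)^+w/\beta^3$, so $G=A(-\gamma)^+/\beta^3-F$. In particular
$G(\beta,0)=-F$, and there is no steady state. Up to $t_0=\eta_1^+/F$ the
solution is $\eta_0+\eta_1t-Ft^2/2$, so $t_0<T$ and $\eta'(t_0)\leq0$. By
\eqref{trap}, started at $t_0$, we have $\eta'\leq0$ on $[t_0,T[$. There
the equation integrates to
$$
\frac A{2\eta^2}=Ft+\eta'+\text{const}.
$$
Proposition \ref{box} bounds $\eta$ and $\eta'$, so $\eta$ stays away
from $0$ on bounded time intervals. Hence $T=+\infty$, and the identity
gives $t\,\eta(t)^2\to A/(2F)$.

c) Since $|x_1|\leq\rho$ and $2\alpha-2<n$, Tonelli's theorem gives
$$
J:=\int_0^\infty I(\beta)\,d\beta
=\frac12\int_\Omega\frac{x_1^2}{\rho^{2\alpha}}<\infty .
$$
Suppose $\eta_1<-1-(1+V_1)J$. On any interval $[0,t]$ where
$\eta'\leq-1$, Lemma \ref{upper} gives
$\eta''\leq-(1+V_1)I(\eta)\eta'$, and therefore
$$
\eta'(t)\leq\eta_1+(1+V_1)J<-1 .
$$
By continuity $\eta'<-1$ on all of $[0,T[$, so $T\leq\eta_0$. Moreover
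$\eta'\geq\eta_1-FT$. Since the trajectory leaves every compact set, the
decreasing function $\eta$ must tend to $0$ as $t\to T$.
\end{proof}

\end{document}
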